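\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Second order PDEs with orthogonal contact symmetry:
binary forms, lowest degree equations and contact equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all scalar second order PDEs in $n\geq 3$ independent
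variables which are invariant under $SO(n+4,\C)$, acting by contact
transformations on its adjoint variety. We show that the graded algebra
of such equations is the algebra of invariants of the binary form
\[
\det\left\|\,s\,\delta_{ij}+t\,\frac{\partial^2 z}{\partial x^i\partial x^j}\right\|.
\]
This proves the conjecture of Alekseevsky, Gutt, Manno and Moreno that
the invariant equation of lowest degree is unique in type $D_\ell$. In
type $B_\ell$, where their number was unknown, the equations of lowest
degree form a projective space of dimension $\lfloor \ell/3\rfloor-1$
and are pairwise contact inequivalent. Finally, for
$n\neq 7,10,16,28$, we classify near generic points all holomorphic
second order PDEs whose algebra of contact symmetries is primitive.
\end{abstract}

\medskip
\noindent\textbf{MSC Classification 2020:} 53D10, 35A30, 58J70, 14M15, 13A50

\tableofcontents

\section{Introduction}

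\subsection{Homogeneous contact manifolds and their invariant PDEs}

The problem of finding the differential equations which admit a given
group of contact transformations goes back to Lie. For an equation
\begin{equation}\label{eq.pde}
F(x^i,z,p_i,p_{ij})=0,\qquad
p_i=\frac{\partial z}{\partial x^i},\quad
p_{ij}=\frac{\partial^2 z}{\partial x^i\partial x^j},
\end{equation}
it can be put in the following form. The variables $(x^i,z,p_i)$ are
coordinates on a manifold $M$ of dimension $2n+1$ with contact
distribution $\cC=\ker(dz-p_idx^i)$. The symmetric matrix
$P=\|p_{ij}\|$ specifies a Lagrangian plane in $\cC_m$. Hence
\eqref{eq.pde} is a hypersurface $\cE$ in the bundle $M^{(1)}\to M$
whose fibre is the Lagrangian Grassmannian $\cL(\cC_m)$. If a group acts
transitively on $M$ and preserves $\cC$, an invariant equation is
determined by one fibre $\cE_m\subset\cL(\cC_m)$, which must be
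invariant under the stabilizer of $m$.

\smallskip\noindent
Each complex simple Lie algebra $\g$ has a distinguished homogeneous
contact manifold, its \emph{adjoint variety}, i.e.\ the closed orbit in
$\mathbb{P}\g$ \cite{Boothby}. Differential systems attached to these
manifolds were studied by Yamaguchi \cite{Yamaguchi}, and The
\cite{The} gave explicit second order equations which realize simple
Lie algebras as symmetry algebras.

\smallskip\noindent
An algebraic fibre $\cE_m$ has a \emph{degree}: it is the least $d$ for
which the equation can be written as a polynomial of degree at most $d$
in the minors of $P$. The equations of degree $1$ are the
Monge--Amp\`ere equations. Alekseevsky, Gutt, Manno and Moreno
\cite{AGMM} found the lowest degree of an invariant equation for every
$\g$ not of type $C$ (in type $C$ there are no invariant equations). It
is $1$ in type $A$, $2$ in types $D$ and $E$, $3$ for $G_2$, and $4$ in
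types $B$ and $F_4$. They described all invariant equations in types
$A$ and $G_2$, and proved that the equation of lowest degree is unique
in types $E$ and $F_4$. For the orthogonal algebras they constructed an
equation of lowest degree and conjectured that it is unique in type
$D$. The number of such equations in type $B$ was left undetermined.
For general background see the survey \cite{GMM}.

\smallskip\noindent
The adjoint variety of an orthogonal group is the complexification of
the space of contact elements of Lie sphere geometry \cite{Cecil}. In
that setting it is well known that the cross-ratios of the principal
curvatures of a hypersurface are invariant: they are the \emph{Lie
curvatures} of Miyaoka \cite{Miyaoka}. The questions above require a
global version of this fact, which accounts for all invariant
polynomials and for their degrees. We obtain it, by an elementary
argument, from a family of Monge--Amp\`ere equations of Goursat type
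(in the terminology of \cite{AAMP}) parametrized by a projective line.

\subsection{Main results and description of the paper}

Let $n\geq3$, $G=SO(n+4,\C)$, $\g=\mathfrak{so}(n+4,\C)$, and let $M_n$
be the adjoint variety of $G$. Thus $n=2\ell-4$ in type $D_\ell$ and
$n=2\ell-3$ in type $B_\ell$.

\smallskip\noindent
In Section \ref{sec.LG} we attach a binary form of degree $n$ to each
Lagrangian plane of the symplectic space $\C^2\otimes\C^n$. We prove
that its coefficients freely generate the algebra of $SO(n)$-invariants
of the Lagrangian Grassmannian.

\smallskip\noindent
In Section \ref{sec.PDE} we apply this to equations on $M_n$. The
results are the following.
\begin{itemize}
\item The irreducible $G$-invariant equations of degree $d$ correspond
bijectively to the irreducible invariants of degree $d$ of binary forms
of degree $n$, taken up to a factor (Theorem \ref{th.all}).
\item In type $D_\ell$, $\ell\geq4$, there is exactly one invariant
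equation of degree $2$, as conjectured in \cite{AGMM}. In type
$B_\ell$, $\ell\geq 3$, there are exactly $\lfloor\ell/3\rfloor$
linearly independent invariant equations of degree $4$, and we give a
basis (Theorem \ref{th.lowest}).
\end{itemize}

\smallskip\noindent
In Section \ref{sec.char} we compute the characteristics of invariant
equations. In Section \ref{sec.equiv} we solve the equivalence problem
for them and prove a converse.
\begin{itemize}
\item Distinct irreducible $G$-invariant equations are not contact
equivalent, even locally (Theorem \ref{th.inequiv}).
\item Let $n\neq7,10,16,28$. Near a generic point, a holomorphic
equation whose contact symmetry algebra is primitive says, in suitable
contact coordinates, either that two eigenvalues of $P$ coincide or
that the cross-ratios of the eigenvalues satisfy a relation. The
relation is arbitrary and, up to renumbering the eigenvalues, is a
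complete invariant (Theorem \ref{th.primitive}).
\end{itemize}
In the four excluded dimensions there are also the equations invariant
under $F_4$, $E_6$, $E_7$, $E_8$. We do not classify those.

\medskip\noindent\textbf{\large Notations and conventions:}

\smallskip\noindent
We work over $\C$ unless otherwise stated, and $n\geq3$ throughout. The
$k$-th elementary symmetric function of the eigenvalues of $P$ is
$\sigma_k=\sigma_k(P)$, with $\sigma_0=1$. The standard bilinear form
on $\C^n$ is written $u\cdot v$. For a $2$-dimensional space $E$, we
denote by $\cI=\bigoplus_d\cI_d$ the algebra of $SL(E)$-invariant
polynomial functions on $S^nE$, graded by degree.

\section{The Lagrangian Grassmannian of a tensor product}\label{sec.LG}

\subsection{The Grassmannian $\cL(V)$ and its hypersurfaces}

Let $E=\langle e,f\rangle$ carry the skew form with $[e,f]=1$, and let
$U=\C^n$ have orthonormal basis $u_1,\dots,u_n$. We put
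\[
V=E\otimes U,\qquad \omega(a\otimes u,b\otimes v)=[a,b]\,(u\cdot v).
\]
The form $\omega$ is symplectic and is preserved by the connected
semisimple group $H=SL(E)\times SO(U)$. We write
$\h\subset\mathfrak{sp}(V)$ for its Lie algebra.

\smallskip\noindent
Let $\widehat{\cL}\subset\Lambda^nV$ be the variety of nonzero
decomposable $n$-vectors which represent Lagrangian planes. It is
irreducible, and its projectivization is $\cL(V)$. Let $R_d$ be the
space of regular functions on $\widehat{\cL}$ which are homogeneous of
degree $d$, and let $R=\bigoplus_{d\geq0}R_d$. We use two standard
facts. The Picard group of $\cL(V)$ is generated by the Pl\"ucker line
bundle, so every effective divisor is the zero divisor of an element of
some $R_d$, unique up to a factor. The elements of $R_d$ are the forms
of degree $d$ in the Pl\"ucker coordinates. The number $d$ is the
\textbf{degree} of the divisor.

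\smallskip\noindent
A symmetric matrix $P$ gives the point
\begin{equation}\label{eq.chart}
w_P=\bigwedge_{i=1}^n\Big(e\otimes u_i+\sum_jp_{ij}\,f\otimes u_j\Big)
\in\widehat{\cL},
\end{equation}
whose Pl\"ucker coordinates are, up to sign, the minors of $P$. This
defines a chart of $\cL(V)$. In it, $SO(U)$ acts by conjugation and
$SL(E)$ acts by the transformations
\begin{equation}\label{eq.mobius}
P\mapsto(\gamma+\delta P)(\alpha+\beta P)^{-1},\qquad
\alpha\delta-\beta\gamma=1.
\end{equation}

\subsection{The binary form of a Lagrangian plane}

A covector $\xi\in E^*$ defines a linear map $\xi\otimes1:V\to U$.

\begin{definition}
The \textbf{binary form} of $w\in\widehat{\cL}$ is the polynomial
$\Phi_w\in S^nE$ on $E^*$ defined by
\[
\Lambda^n(\xi\otimes1)\,w=\Phi_w(\xi)\;u_1\wedge\dots\wedge u_n .
\]
With $s=\xi(e)$ and $t=\xi(f)$, we write
$\Phi_w=\sum_{k=0}^nc_k(w)\,s^{n-k}t^k$.
\end{definition}

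The functions $c_k$ are linear in $w$, so they belong to $R_1$. The
definition gives
\begin{equation}\label{eq.equivariance}
\Phi_{(A\otimes B)w}=\det(B)\;A\cdot\Phi_w
\end{equation}
for $A\in GL(E)$ and $B$ a conformal linear map of $U$. It also gives
\begin{equation}\label{eq.charpoly}
\Phi_{w_P}=\det(s\,\mathrm{Id}+tP)=\sum_{k=0}^n\sigma_k(P)\,s^{n-k}t^k .
\end{equation}
The set $\{c_0\neq0\}$ consists of the $n$-vectors $\lambda w_P$ with
$\lambda\neq0$, and $c_0(\lambda w_P)=\lambda$.

\begin{remark}\label{rem.goursat}
For $\xi\neq0$ the kernel $D_\xi$ of $\xi\otimes1$ is a Lagrangian
plane, and $\Phi_w(\xi)=0$ exactly when the plane of $w$ meets $D_\xi$
nontrivially. This condition is the fibre of a Monge--Amp\`ere equation
of Goursat type \cite{AAMP}. In the chart \eqref{eq.chart} it reads
$\det(P-\kappa\,\mathrm{Id})=0$, with $\kappa=-s/t$. The group $H$
permutes these equations, and the roots of $\Phi_w$ tell which of them
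hold at $w$.
\end{remark}

\begin{lemma}\label{lem.onto}
Every nonzero element of $S^nE$ is the binary form of some
$w\in\widehat{\cL}$.
\end{lemma}

\begin{proof}
Write the element as a product $a_1\cdots a_n$ with $0\neq a_i\in E$.
The vectors $a_i\otimes u_i$ are independent and mutually
$\omega$-orthogonal. Their exterior product $w$ has
$\Phi_w(\xi)=\prod_i\xi(a_i)$.
\end{proof}

\begin{lemma}\label{lem.diag}
A complex symmetric matrix with distinct eigenvalues is conjugate under
$SO(U)$ to a diagonal matrix, with the eigenvalues in any prescribed
order. Its stabilizer in $SO(U)$ is finite.
\end{lemma}

\begin{proof}
The eigenlines are mutually orthogonal and span $U$, so none of them is
isotropic. Choose unit eigenvectors in the prescribed order, and change
the sign of one if necessary to obtain determinant $1$. An element of
the stabilizer acts by $\pm1$ on each eigenline.
\end{proof}

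\subsection{The algebra of invariants of $\cL(V)$}

The next proof begins with the usual restriction to diagonal matrices.
Lemma \ref{lem.onto} then controls the degrees.

\begin{theorem}\label{th.ring}
The functions $c_0,\dots,c_n$ are algebraically independent and
generate $R^{SO(U)}$. Consequently the map
\[
\cI\longrightarrow R^H,\qquad F\longmapsto\big(w\mapsto F(\Phi_w)\big),
\]
is an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
Algebraic independence follows from Lemma \ref{lem.onto}.

\smallskip\noindent
Let $0\neq r\in R_d$ be $SO(U)$-invariant. For $B\in SO(U)$ we have
$(1\otimes B)w_P=w_{BPB^{-1}}$, since both sides represent the same
plane and have $c_0=1$. So the polynomial $P\mapsto r(w_P)$ is
invariant under conjugation. By Lemma \ref{lem.diag}, its restriction
to diagonal matrices is a symmetric polynomial, say
$\varphi(\sigma_1,\dots,\sigma_n)$. By the same lemma,
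$r(w_P)=\varphi(\sigma_1(P),\dots,\sigma_n(P))$ when $P$ has distinct
eigenvalues, hence for all $P$. By homogeneity and \eqref{eq.charpoly},
\[
r=c_0^d\,\varphi\Big(\frac{c_1}{c_0},\dots,\frac{c_n}{c_0}\Big)
=c_0^{\,k}\,F(c_0,\dots,c_n)\qquad\text{on }\{c_0\neq0\},
\]
where $k\in\mathbb{Z}$ and $F$ is a homogeneous polynomial not
divisible by $c_0$.

\smallskip\noindent
Suppose that $k<0$. Then $F(c_0,\dots,c_n)=c_0^{-k}r$ holds on all of
the irreducible variety $\widehat{\cL}$. As $c_0$ does not divide $F$,
there is a nonzero binary form with $c_0=0$ and $F\neq0$. By Lemma
\ref{lem.onto} it equals $\Phi_w$ for some $w$, and evaluating the
identity at $w$ gives a contradiction. Hence $k\geq0$, and $r$ is a
homogeneous polynomial of degree $d$ in $c_0,\dots,c_n$.

\smallskip\noindent
Thus $\Phi$ identifies $R^{SO(U)}$ with the graded algebra of
polynomial functions on $S^nE$. By \eqref{eq.equivariance} this
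identification commutes with $SL(E)$. Taking $SL(E)$-invariants gives
the second claim.
\end{proof}

\section{Invariant PDEs on the adjoint variety of $SO(n+4)$}\label{sec.PDE}

\subsection{The contact manifold $M_n$ and its contact coordinates}

We equip $\C^{n+4}=\C^2\oplus\C^n\oplus\C^2$ with the form
\[
\langle(a;u;b),(a';u';b')\rangle=a\cdot b'+a'\cdot b+u\cdot u'.
\]
The adjoint variety $M_n$ is the variety of isotropic $2$-planes
$m\subset\C^{n+4}$. It has dimension $2n+1$, and its contact
distribution is
\[
\cC_m=\operatorname{Hom}(m,m^\perp/m)=m^*\otimes(m^\perp/m).
\]
So $\cC_m$ is a copy of $V$, with $E=m^*$ and $U=m^\perp/m$. The
stabilizer of $m$ is a maximal parabolic subgroup of $G$. It acts on
$\cC_m$ through $GL(E)\times SO(U)$, hence on $\cL(\cC_m)$ through $H$.

\smallskip\noindent
To $(x,z,p)\in\C^n\times\C\times\C^n$ we associate the isotropic plane
spanned by
\[
r_1=\big(1,0;\,x;\,-\tfrac12x\cdot x,\,-z\big),\qquad
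r_2=\big(0,1;\,p;\,z-x\cdot p,\,-\tfrac12p\cdot p\big).
\]
Since $\langle dr_1,r_2\rangle=p\cdot dx-dz$, these are contact
coordinates. The map $u\mapsto(0,0;u;-x\cdot u,-p\cdot u)$ is an
isometry of $\C^n$ onto $m^\perp/m$. If $e,f$ is the basis dual to
$r_1,r_2$, differentiation of $r_1$ and $r_2$ gives
\[
\partial_{x^i}+p_i\partial_z=e\otimes u_i,\qquad
\partial_{p_i}=f\otimes u_i .
\]
It follows that the conformal symplectic structure of $\cC_m$ is that
of $\omega$, and that the matrix $P$ of \eqref{eq.chart} is the matrix
of second derivatives in \eqref{eq.pde}.

\subsection{Description of all invariant equations}

\begin{definition}
An \textbf{invariant equation} is a closed $G$-invariant algebraic
hypersurface $\cE\subset M_n^{(1)}$. Its \textbf{degree} is the degree
of a fibre $\cE_m$, and it is \textbf{irreducible} if $\cE_m$ is.
\end{definition}

For a homogeneous $F\in\cI$ of positive degree, let $\cE_F$ be the
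invariant equation with fibre $\{F(\Phi_w)=0\}$. In the coordinates
above it is
\[
F\big(1,\sigma_1(P),\dots,\sigma_n(P)\big)=0 .
\]

\begin{theorem}\label{th.all}
The map $F\mapsto\cE_F$ induces a bijection from the irreducible
polynomials $F\in\cI_d$, taken up to a factor, to the irreducible
invariant equations of degree $d$. Every invariant equation is a finite
union of these.
\end{theorem}

\begin{proof}
Invariant equations correspond to $H$-invariant hypersurfaces of
$\cL(V)$. Since $H$ is connected, the irreducible components of such a
hypersurface are invariant.

\smallskip\noindent
If an effective divisor is $H$-invariant, then $H$ acts on its defining
element $r\in R_d$ by a character. This character is trivial, because
$H$ is connected and semisimple. By Theorem \ref{th.ring}, the
invariant effective divisors of degree $d$ therefore correspond to the
points of $\mathbb{P}\cI_d$, with sums of divisors corresponding to
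products. So the prime invariant divisors correspond to the homogeneous
irreducible elements of $\cI$. These are irreducible as polynomials on
$S^nE$, because the factors of an $SL(E)$-invariant polynomial are
invariant, by the same argument.
\end{proof}

\subsection{Invariant equations of lowest degree}

We recall the symbolic notation for binary forms \cite{Weyl}. The
polarization of $F\in\cI_d$ is determined by its values on $n$-th
powers $a_1^n,\dots,a_d^n$. This identifies $\cI_d$ with the space of
$SL(E)$-invariant polynomials in $a_1,\dots,a_d\in E$ which are
symmetric and homogeneous of degree $n$ in each $a_i$. To recover $F$
from such a polynomial, put $a_i=e+\tau_if$, expand, and substitute
\begin{equation}\label{eq.umbral}
\tau_1^{k_1}\cdots\tau_d^{k_d}\longmapsto
\prod_{i=1}^d\binom{n}{k_i}^{-1}\sigma_{k_i}.
\end{equation}
We write $[ij]=[a_i,a_j]$, which becomes $\tau_j-\tau_i$. For $d=4$ we
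set
\[
X=[12][34],\qquad Y=[13][42],\qquad Z=[14][23],
\]
\[
y_1=Y-Z,\qquad y_2=Z-X,\qquad y_3=X-Y.
\]

\begin{theorem}\label{th.lowest}
\begin{enumerate}
\item In type $D_\ell$, $\ell\geq4$, the only invariant equation of
degree at most $2$ is
\begin{equation}\label{eq.D}
\sum_{k=0}^n(-1)^k\binom nk^{-1}\sigma_k\,\sigma_{n-k}=0 .
\end{equation}
\item In type $B_\ell$, $\ell\geq3$, there are no invariant equations
of degree less than $4$. Those of degree $4$ are irreducible and form
the projective space $\mathbb{P}\cI_4$, where
\[
\dim\cI_4=\lfloor\ell/3\rfloor .
\]
A basis of $\cI_4$ is obtained by applying \eqref{eq.umbral} to the
polynomials
\begin{equation}\label{eq.B}
(y_1^2+y_2^2+y_3^2)^a\,(y_1y_2y_3)^b,\qquad
a,b\geq0,\quad 2a+3b=n .
\end{equation}
In particular, the equation of lowest degree is unique exactly when
$\ell=3,4,5$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th.all} it suffices to find the first nonzero $\cI_d$
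with $d>0$, as its nonzero elements are necessarily irreducible. The
computation is classical, being an instance of Hermite reciprocity, and
we include it. By the first fundamental theorem for $SL(E)$
\cite{Weyl}, the invariant polynomials of degree $n$ in each $a_i$ are
spanned by the monomials $\prod_{i<j}[ij]^{m_{ij}}$ in which every
index occurs $n$ times.

\smallskip\noindent
For $d=1$ there is no such monomial. For $d=2$ there is only $[12]^n$,
which is symmetric exactly when $n$ is even. In that case
\eqref{eq.umbral} turns it into the left side of \eqref{eq.D}. This
proves 1.

\smallskip\noindent
Let $n$ be odd. Then $\cI_1=\cI_2=0$, and $\cI_3=0$ because $3n$ is
odd. For $d=4$, subtracting the conditions for the indices $3,4$ from
those for $1,2$ gives $m_{12}=m_{34}$. Likewise $m_{13}=m_{24}$ and
$m_{14}=m_{23}$. So our monomials are, up to sign, the monomials of
degree $n$ in $X,Y,Z$. We have $X+Y+Z=0$, and there is no further
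relation, since $X/Y$ is not constant. Hence the monomials span the
space of forms of degree $n$ in $y_1,y_2,y_3$ modulo $y_1+y_2+y_3$.

\smallskip\noindent
The transpositions $(12)$ and $(34)$ send $(X,Y,Z)$ to $(-X,-Z,-Y)$, so
they fix $y_1$ and exchange $y_2,y_3$. The transposition $(23)$ sends
$(X,Y,Z)$ to $(-Y,-X,-Z)$, so it fixes $y_3$ and exchanges $y_1,y_2$.
Thus $\cI_4$ is the space of symmetric forms of degree $n$ on the plane
$y_1+y_2+y_3=0$, and \eqref{eq.B} is a basis of it. Finally,
$2a+3b=2\ell-3$ has a solution $a\geq0$ exactly when $b=2j-1$ with
$1\leq j\leq\ell/3$.
\end{proof}

\begin{example}
For $D_4$ and $D_5$, equation \eqref{eq.D} is, respectively,
\[
\sigma_2^2-3\sigma_1\sigma_3+12\sigma_4=0,\qquad
3\sigma_3^2-8\sigma_2\sigma_4+20\sigma_1\sigma_5-120\sigma_6=0 .
\]
\end{example}

\begin{example}\label{ex.quartic}
The invariants of binary cubics are the polynomials in the
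discriminant. So $B_3$ has only one invariant equation. For binary
quartics, $\cI=\C[I,J]$ with $\deg I=2$ and $\deg J=3$, normalized so
that the discriminant is $I^3-27J^2$. Hence the irreducible
$D_4$-invariant equations are $I=0$, $J=0$ and $I^3=cJ^2$ with
$c\neq0$.
\end{example}

\section{Characteristics of invariant equations}\label{sec.char}

Let $\{F=0\}$ be a hypersurface of $\cL(V)$, with $dF\neq0$ at a point
$P$ of it. Its \textbf{symbol} at $P$ is the quadratic form
$\eta\mapsto dF_P(\eta\eta^T)$, whose null covectors are the
characteristic ones. The symbol represents the conormal line under the
natural isomorphism $T_L^*\cL(V)\simeq S^2L$ (it is the conformal
metric of \cite{AAMP}). Hence its rank is preserved by conformally
symplectic maps of $V$.

\smallskip\noindent
Let $\Delta\in\cI$ be the discriminant. It is an irreducible
polynomial, so $\cE_\Delta$ is an irreducible equation. In coordinates
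it says that two eigenvalues of $P$ coincide.

\begin{proposition}\label{prop.disc}
At a generic point the symbol of $\cE_\Delta$ has rank $1$.
\end{proposition}

\begin{proof}
Consider the matrices $P$ with one double eigenvalue $\kappa$, all
other eigenvalues simple, and $P-\kappa\,\mathrm{Id}$ of rank $n-1$.
They form an open subset of the fibre of $\cE_\Delta$. It is nonempty,
since it contains the direct sum of
$\left(\begin{smallmatrix}1&i\\ i&-1\end{smallmatrix}\right)$ and a
diagonal matrix with distinct nonzero entries.

\smallskip\noindent
At a polynomial whose only multiple root is a double root $\kappa$, the
differential of the discriminant is a nonzero multiple of evaluation at
$\kappa$. So at such a $P$ the symbol is proportional to that of the
equation $\det(P-\kappa\,\mathrm{Id})=0$ of Remark \ref{rem.goursat},
namely to $\eta^T\operatorname{adj}(P-\kappa\,\mathrm{Id})\,\eta$. The
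adjugate of a symmetric matrix of rank $n-1$ is symmetric of rank $1$.
\end{proof}

Near a matrix with distinct eigenvalues, the eigenvalues
$\kappa_1,\dots,\kappa_n$ are holomorphic functions of $P$. We put
\[
\rho=(\rho_4,\dots,\rho_n),\qquad
\rho_j=\frac{(\kappa_j-\kappa_1)(\kappa_2-\kappa_3)}
            {(\kappa_j-\kappa_3)(\kappa_2-\kappa_1)} .
\]

\begin{proposition}\label{prop.cross}
Let $P_0$ have distinct eigenvalues. The $\h$-invariant germs at $P_0$
of smooth holomorphic hypersurfaces are exactly the germs
\begin{equation}\label{eq.cross}
\psi(\rho_4,\dots,\rho_n)=0,\qquad d\psi\neq0 .
\end{equation}
In particular there are none for $n=3$. The symbol of \eqref{eq.cross}
at $P_0$ has rank at least $4$. If $P_0$ and $\psi$ are real, it has at
least two positive and two negative squares.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.diag} we may take $P_0$ diagonal (using a real
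rotation if $P_0$ is real). Then $d\kappa_i=dp_{ii}$ at $P_0$, so
$P\mapsto(\kappa_1,\dots,\kappa_n)$ is a submersion. Its fibres have
the dimension of $SO(U)$, and stabilizers are finite, so the fibres are
the local $\mathfrak{so}(U)$-orbits. By \eqref{eq.mobius}, $SL(E)$ acts
on the $\kappa_i$ by simultaneous M\"obius transformations. Hence
$\rho$ is a submersion whose fibres are the local $\h$-orbits. This
proves the first claim.

\smallskip\noindent
The symbol at $P_0$ is $\sum_i\psi_i\eta_i^2$, where the numbers
$\psi_i=\partial(\psi\circ\rho)/\partial\kappa_i$ are not all zero.
M\"obius invariance gives
\[
\sum_i\psi_i\,q(\kappa_i)=0
\quad\text{for every polynomial $q$ of degree at most $2$.}
\]
Such a $q$ takes arbitrary values at three given points, so at least
four of the $\psi_i$ are nonzero. In the real case, suppose that
$\psi_i\geq0$ for all $i$ other than some $j$. Taking
$q=(\kappa-\kappa_j)^2$ gives $\psi_i=0$ for all $i\neq j$, which is
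impossible. So at least two $\psi_i$ are negative. The same argument
applies to $-\psi$.
\end{proof}

\section{Contact equivalence and equations with primitive symmetry algebra}\label{sec.equiv}

\subsection{Reconstruction of $\h$ from an invariant hypersurface}

\begin{lemma}\label{lem.max}
Let $\mathrm{E}$ be an $\h$-invariant germ of a smooth hypersurface of
$\cL(V)$. Then the elements of $\mathfrak{sp}(V)$ tangent to
$\mathrm{E}$ are exactly those of $\h$.
\end{lemma}

\begin{proof}
As an $\h$-module,
\[
\mathfrak{sp}(V)\simeq S^2V
=(S^2E\otimes S^2U)\oplus(\Lambda^2E\otimes\Lambda^2U)
=\h\oplus(S^2E\otimes S^2_0U),
\]
where $S_0^2U$ is the traceless part. The last summand is irreducible
for $n\geq3$, so $\h$ is a maximal subalgebra. The elements tangent to
$\mathrm{E}$ form a subalgebra containing $\h$. It is proper, because
$\mathfrak{sp}(V)$ is transitive on $\cL(V)$.
\end{proof}

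\begin{lemma}\label{lem.norm}
Let $g$ be a conformally symplectic map of $V$ which normalizes $\h$.
Then $g$ preserves every $H$-invariant algebraic hypersurface of
$\cL(V)$. Moreover, if $\Phi_w$ has $n$ distinct roots, then the sets
of roots of $\Phi_w$ and $\Phi_{gw}$ are projectively equivalent.
\end{lemma}

\begin{proof}
\emph{First case:} $n\neq4$. The simple ideals of $\h$ are
$\mathfrak{sl}(E)$ and $\mathfrak{so}(U)$. The map $g$ cannot exchange
them, since their irreducible submodules in $V$ have dimensions $2$ and
$n$, respectively. Automorphisms of $\mathfrak{sl}(E)$ are inner, so
Schur's lemma gives $g=A\otimes B$ with $A\in SL(E)$. The map $B$ is
conformal because $g$ is conformally symplectic. Both claims now follow
from \eqref{eq.equivariance} and Theorem \ref{th.all}.

\smallskip\noindent
\emph{Second case:} $n=4$. Here $g$ may permute the three simple ideals
of $\h$. It still normalizes the image of $H$ in $Sp(V)$, so it induces
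a graded automorphism of $R^H=\C[I,J]$. Thus $I\mapsto\alpha I$ and
$J\mapsto\beta J$ for some $\alpha,\beta\neq0$.

\smallskip\noindent
An irreducible invariant hypersurface other than $\{\Delta=0\}$ has
distinct roots at its generic point, and $SL(E)$ moves this point into
the chart \eqref{eq.chart}. By Propositions \ref{prop.disc} and
\ref{prop.cross}, $\{\Delta=0\}$ is therefore the only irreducible
invariant hypersurface whose generic symbol has rank $1$. So $g$
preserves it. Since $\Delta=I^3-27J^2$, we get $\alpha^3=\beta^2$.
Hence $g$ preserves all the hypersurfaces of Example \ref{ex.quartic}.
It also preserves the ratio $I^3:J^2$, which classifies sets of four
distinct points of $\mathbb{P}^1$ up to projective equivalence.
\end{proof}

\begin{theorem}\label{th.inequiv}
Let $\cE$ and $\cE'$ be irreducible invariant equations. If a local
contact transformation maps a nonempty open subset of $\cE$ into
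$\cE'$, then $\cE=\cE'$.
\end{theorem}

\begin{proof}
After composing with an element of $G$, we may assume that the
transformation fixes a point $m$ over which the open subset lies. Its
differential restricts to a conformally symplectic map $g$ of $\cC_m$,
which sends an open subset of $\cE_m$ into $\cE'_m$. By irreducibility,
$g\cE_m=\cE'_m$. By Lemma \ref{lem.max}, $g$ normalizes $\h$. By Lemma
\ref{lem.norm}, $g\cE_m=\cE_m$.
\end{proof}

\begin{corollary}
For $\ell\geq6$, the $B_\ell$-invariant equations of lowest degree form
a family of pairwise locally inequivalent equations of dimension
$\lfloor\ell/3\rfloor-1>0$.
\end{corollary}

\subsection{Classification of primitive equations}

We now drop the assumption that the equation is algebraic. Let
$(M,\cC)$ be any complex contact manifold of dimension $2n+1$. By an
\textbf{equation germ} we mean the germ, at a point $m^1\in M^{(1)}$
over $m\in M$, of a smooth holomorphic hypersurface $\cE$ which
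projects submersively to $M$. Its \textbf{symmetry algebra} $\s$
consists of the germs at $m$ of contact vector fields whose
prolongations are tangent to $\cE$. We denote by $\s_0$ the subalgebra
of those which vanish at $m$.

\begin{definition}
An equation germ is \textbf{primitive} if $\s$ is transitive at $m$ and
$\s_0$ is a maximal subalgebra of $\s$. In other words, its symmetries
are transitive and preserve no nontrivial foliation of $M$.
\end{definition}

We use three classical theorems.
\begin{itemize}
\item[(A)] (Cartan; see \cite{Guillemin}.) An infinite-dimensional
closed transitive primitive Lie algebra of complex formal vector fields
is, in suitable coordinates, one of the following: the algebra of all
fields; the algebra of fields preserving a volume form or a symplectic
form, exactly or up to a constant factor; the algebra of all contact
fields.
\item[(B)] (Morozov; see \cite[Ch.~VIII, \S10]{Bourbaki}.) A maximal
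subalgebra of a complex semisimple Lie algebra is either parabolic or
reductive in it.
\item[(C)] (Boothby \cite{Boothby}.) If a flag variety of a complex
simple group $S$ has an $S$-invariant contact structure, it is the
adjoint variety of $S$ with its standard contact structure.
\end{itemize}

\begin{theorem}\label{th.primitive}
Let $n\geq3$ and $n\neq7,10,16,28$.
\begin{enumerate}
\item An equation germ is primitive if and only if it is contact
equivalent to a $\g$-invariant germ in $M_n^{(1)}$. Its symmetry
algebra is then isomorphic to $\g=\mathfrak{so}(n+4,\C)$.
\item Near a generic point, a primitive equation is contact equivalent
either to $\cE_\Delta$ or to an equation \eqref{eq.cross}. All these
equations are primitive.
\item Two germs of the form \eqref{eq.cross} are contact equivalent if
and only if the corresponding germs of hypersurfaces in the space of
cross-ratios agree after a renumbering of the eigenvalues. None of them
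is equivalent to a germ of $\cE_\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\cE$ be primitive. The linear parts of the elements of $\s_0$
act on $\cL(\cC_m)$ by vector fields tangent to the hypersurface
$\cE_m$. Therefore
\begin{equation}\label{eq.notsp}
\text{the image of $\s_0$ in $\mathfrak{csp}(\cC_m)$ does not contain
$\mathfrak{sp}(\cC_m)$.}
\end{equation}

\smallskip\noindent
Suppose that $\s$ is infinite-dimensional, and let $\hat\s$ be its
closure in the algebra of formal vector fields at $m$. A subalgebra
$\mathfrak{k}$ between $\hat\s_0$ and $\hat\s$ equals
$\hat\s_0+(\mathfrak{k}\cap\s)$, so $\hat\s$ is primitive. It has the
same linear isotropy algebra as $\s$, and this preserves the hyperplane
$\cC_m$. In the list (A) only the contact algebra has reducible linear
isotropy. The latter preserves exactly one hyperplane and induces on it
a full conformal symplectic algebra. This contradicts \eqref{eq.notsp}.

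\smallskip\noindent
So $\s$ is finite-dimensional. The subalgebra $\s_0$ contains no
nonzero ideal of $\s$, since by transitivity an element of such an
ideal would vanish to infinite order at $m$. Suppose that
$\mathfrak{a}\neq0$ is an abelian ideal. Then $\s=\s_0+\mathfrak{a}$ by
maximality, and $\s_0+\{v\in\mathfrak{a}\mid v(m)\in\cC_m\}$ is a
subalgebra strictly between $\s_0$ and $\s$. This is impossible, so
$\s$ is semisimple.

\smallskip\noindent
If $\s_0$ were reductive in $\s$, then $\cC_m$ would have an invariant
complementary line in $\s/\s_0$. The preimage of this line would again
be an intermediate subalgebra. By (B), $\s_0$ is thus a maximal
parabolic subalgebra. Since it contains no nonzero ideal, $\s$ is
simple. A transitive action is locally determined by the pair
$(\s,\s_0)$. So, by (C), $M$ is locally the adjoint variety of $\s$.

\smallskip\noindent
Type $A$ is excluded because the stabilizer is not maximal, and type
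$C$ is excluded by \eqref{eq.notsp}. The adjoint varieties of $G_2$,
$F_4$, $E_6$, $E_7$, $E_8$ have $n=2,7,10,16,28$, respectively. Hence
$\s\simeq\mathfrak{so}(n+4,\C)$, and $M$ is locally $M_n$.

\smallskip\noindent
Conversely, let $\cE$ be a $\g$-invariant germ. Then $\s=\g+\s_0$. A
subalgebra $\mathfrak{k}$ between $\s_0$ and $\s$ equals
$\s_0+(\mathfrak{k}\cap\g)$, and $\mathfrak{k}\cap\g$ contains the
maximal subalgebra $\s_0\cap\g$ of $\g$. So $\mathfrak{k}$ is $\s_0$ or
$\s$, and $\cE$ is primitive.

\smallskip\noindent
2. A $\g$-invariant germ is determined by its fibre, which is
$\h$-invariant and can be moved into the chart \eqref{eq.chart}. If
$\Delta$ vanishes identically on the fibre, we have a germ of
$\cE_\Delta$. Otherwise the eigenvalues are distinct at a generic
point, and there the fibre has the form \eqref{eq.cross} by Proposition
\ref{prop.cross}. Now the roots of $\Phi$, taken up to projective
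equivalence, are constant along the $G$-orbits in $M_n^{(1)}$. So
\eqref{eq.cross}, read as a PDE in the coordinates of Section
\ref{sec.PDE}, is $\g$-invariant. It is therefore primitive, and it
coincides with the given equation because it has the same fibre.

\smallskip\noindent
3. Suppose that the germs $\psi(\rho)=0$ at $P_0$ and $\psi'(\rho)=0$
at $P_0'$ are contact equivalent. As in the proof of Theorem
\ref{th.inequiv}, we get a conformally symplectic map $g$ which carries
the first fibre to the second. It normalizes $\h$ by Lemma
\ref{lem.max}. By Lemma \ref{lem.norm}, for each $P$ near $P_0$ the
eigenvalues of $P$ and of $gP$ have the same cross-ratios after some
renumbering. Each of the finitely many renumberings works on an
analytic subset, so one of them works on a whole neighbourhood of
$P_0$. It identifies $\{\psi=0\}$ with $\{\psi'=0\}$.

\smallskip\noindent
Conversely, suppose that the two hypersurface germs agree after a
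renumbering. By \eqref{eq.mobius} and Lemma \ref{lem.diag}, some
element of $H$ sends $P_0$ to $P'_0$ and matches the numbered
eigenvalues. It preserves $\rho$, so a corresponding element of $G$
carries one equation to the other. The last claim follows by comparing
the ranks of the symbols, which are given by Propositions
\ref{prop.disc} and \ref{prop.cross}.
\end{proof}

\begin{example}
In three independent variables there is, near generic points, only one
primitive equation, namely $\cE_\Delta$. In four variables the others
form the one-parameter family
\[
(\kappa_4-\kappa_1)(\kappa_2-\kappa_3)
=\lambda\,(\kappa_4-\kappa_3)(\kappa_2-\kappa_1),\qquad\lambda\neq0,1 .
\]
Two members of this family are contact equivalent exactly when they
have the same value of
$(\lambda^2-\lambda+1)^3/\big(\lambda^2(\lambda-1)^2\big)$.
\end{example}

\end{document}
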